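\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\parskip.3em

\title{A short proof that free genus one knots are almost fibered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manjarrez-Guti\'errez, N\'u\~nez and Ram\'\i rez-Losada proved that a
free genus one knot has handle number at most two, and is either fibered
or almost fibered. We give a short proof that uses only textbook facts
about incompressible surfaces. The main point is that a free genus one
Seifert surface has handle number at most one as soon as an essential
curve on one of its sides misses an essential disk of the complementary
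handlebody.
\end{abstract}

\maketitle

\section{Introduction}

The exterior of a knot $k\subset S^3$ carries circle-valued Morse
functions with critical points of index 1 and 2 only \cite{PRW}. Such a
function builds the exterior from a thickened Seifert surface by adding
1--handles and 2--handles in alternating batches. The least possible
number of 1--handles is the \emph{handle number} $h(k)$. Asking instead
that the level surfaces be as simple as possible leads to the
\emph{circular width} $cw(k)$ of Manjarrez-Guti\'errez \cite{MG}. A
non-fibered knot is \emph{almost fibered} if its width is attained with
one batch of each index.

Goda's computations \cite{Goda} show that the non-fibered prime knots of
at most ten crossings are almost fibered. On the other hand, there are
hyperbolic genus one knots that are not \cite{EGR,EGMR}. The main theorem
of Manjarrez-Guti\'errez, N\'u\~nez and Ram\'\i rez-Losada
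\cite[Theorem~6.7]{MNR} says that every non-fibered knot of \emph{free}
genus one is almost fibered. Here we prove it again
(Theorem~\ref{main}), together with the accompanying statements that
$h(k)\leq2$, that the width is 4 or 6, and that a second genus one
Seifert surface forces $h(k)=1$.

We keep the plan of \cite{MNR}: a free genus one Seifert surface $F$ has
handle number at most two, and a second genus one surface lowers this
bound to one. The difficulty lies in the second assertion. In
\cite[Sections~5 and~6]{MNR}, a lemma of Tsutsumi \cite{Ts} is used to
find a spine of $F$ with a loop representing a power of a primitive
element. An arc is then drilled out, and the resulting Whitehead diagram
is simplified by handle slides that follow the Euclidean algorithm. That
proof also calls on Stallings' work on separable sets in free groups, on
the Scharlemann--Thompson theorem on disjoint Seifert surfaces \cite{ST},
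and on the incompressibility of thin levels \cite{MG}. None of these
tools is needed below.

In Section~\ref{sec:disk} we construct the handle decompositions. The new
step is Lemma~\ref{key}, which replaces the handle slides. It cuts a solid
torus off the exterior of $F$ and shrinks the annulus along which this
solid torus is attached. The solid torus then becomes the single
1--handle, however the annulus winds around it.

In Section~\ref{sec:unique} we deduce that a free genus one surface of
handle number two is the only genus one Seifert surface for its boundary.
The techniques of that section are classical. Annuli in genus two
handlebodies, and the solid tori they cut off, are studied in
\cite{Ko,VS}. The $\partial$--compression of a once-punctured torus to an
annulus is used in this setting in \cite[Section~3]{Br} and
\cite[Section~5]{MNR}; see also \cite{Ts,VS}. The theorem follows in
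Section~\ref{sec:main}. We do not revisit the computations for rational
and pretzel knots in \cite{MNR}, on which the theorem does not depend.

\section{Preliminaries}

Knots are connected, as they are in the proof of
\cite[Theorem~6.7]{MNR}. We write $\N(\cdot)$ for a regular neighbourhood,
$E(k)$ for the exterior of $k$, and $I=[0,1]$.

\subsection{Seifert surfaces}

Seifert surfaces are connected and properly embedded in $E(k)$. One is
\emph{free} if cutting $E(k)$ along it gives a handlebody. A \emph{free
genus one knot} is a non-trivial knot with a free Seifert surface of genus
one.

Throughout, $k$ is such a knot, $F$ is such a surface, and $H$ is the
genus two handlebody obtained by cutting $E(k)$ along $F$. We write
\[
\Sigma=\partial H=F_0\cup C\cup F_1,
\]
where $F_0,F_1$ are the two copies of $F$ and $C$ is the annulus coming
from $\partial E(k)$. Both $E(k)$ and $H$ are irreducible. Since $k$ is
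non-trivial, every genus one Seifert surface for $k$ is incompressible,
and so $\pi_1$--injective by the Loop Theorem.

\subsection{Circular decompositions}

We use the definitions of \cite[Section~2]{MNR}. A \emph{circular
decomposition} based on a Seifert surface $T$ has the form
\[
E(k)=(T\times I)\cup B_1\cup P_1\cup\cdots\cup B_n\cup P_n .
\]
Here the $B_i$ and $P_i$ are non-empty sets of 1--handles and 2--handles,
respectively, added in this order on the side of $T\times\{1\}$. Let $S_i$
be the level surface reached after adding $B_i$, and $T_i$ the one reached
after adding $P_i$. The last level is glued to $T\times\{0\}$, so that
$T_n=T_0=T$. All these levels are Seifert surfaces, because a closed
component would bound a region in $E(k)-T$ on which the associated Morse
function has an interior extremum.

The \emph{handle number} $h(T)$ is the least number of 1--handles in a
decomposition based on $T$. It is zero exactly when $T$ is a fiber. The
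minimum over all $T$ is $h(k)$.

The \emph{width} of a decomposition is the tuple of the numbers
$1-\chi(S_i)=2g(S_i)$, in non-increasing order. Widths are compared
lexicographically, a proper initial segment counting as smaller. For a
non-fibered knot, $cw(k)$ is the least width, and $k$ is \emph{almost
fibered} if $cw(k)$ has just one entry.

\begin{remark}\label{pairs}
\textbf{Bounding the handle number}.
We have $h(F)\leq m$ if $(H,F_0)$ is homeomorphic to a pair obtained from
$(F\times I,F\times\{0\})$ by attaching $m$ 1--handles and then $m$
2--handles, all away from $F\times\{0\}$. Indeed, the attaching regions
can be slid off $\partial F\times I$, and regluing $F_1$ to $F_0$ gives a
circular decomposition. For $m\geq1$ its width is $(2m+2)$. By turning
decompositions upside down, we may exchange the roles of $F_0$ and $F_1$.
\end{remark}

\subsection{Surfaces in handlebodies}

A properly embedded disk in $H$ is \emph{essential} if its boundary is
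essential in $\Sigma$; otherwise it cuts off a ball. We use the following
standard fact (see \cite[Chapter~III]{Jaco}). A connected, two-sided,
incompressible surface $Q$ properly embedded in $H$, with non-empty
boundary and not a disk, has a \emph{$\partial$--compressing disk}. This
is a disk $\Delta$ whose boundary is the union of two arcs
$\alpha=\Delta\cap Q$ and $\beta=\Delta\cap\Sigma$, with $\alpha$
essential in $Q$.

\section{Curves that miss a disk}\label{sec:disk}

In this section $\Sigma\times I$ is a collar of $\Sigma=\Sigma\times\{0\}$
in $H$. It is chosen so that the disks under consideration, and their
neighbourhoods, meet it vertically. The part of such a neighbourhood
outside the collar is then a 2--handle attached to $\Sigma\times\{1\}$.
We begin with a known bound (compare \cite[Section~3]{MNR}).

\begin{lemma}\label{two}
$h(F)\leq2$.
\end{lemma}

\begin{proof}
Two disks that cut $H$ into a ball give
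$H=(\Sigma\times I)\cup N_1\cup N_2\cup Z$, where $N_1,N_2$ are 2--handles
and $Z$ is a ball. Take a small disk $d\subset\Int F_1$ away from their
neighbourhoods, and put $R=\overline{\Sigma-d}$. The ball
$Z\cup(d\times I)$ meets $\Sigma$ exactly in $d$, so deleting it does not
change the homeomorphism type of $(H,F_0)$. What remains is
$(R\times I)\cup N_1\cup N_2$. Since $R$ is a neighbourhood of $F_0$ with
two bands attached, $R\times I$ is a thickened copy of $F_0$ with two
1--handles attached. Apply Remark~\ref{pairs}.
\end{proof}

If an annulus of $F_1$ misses an essential disk, we can delete that
annulus instead of $d$, and save a pair of handles.

\begin{lemma}\label{key}
Suppose that a simple closed curve $a$ in $\Int F_0$ or $\Int F_1$ is
essential in $\Sigma$ and is disjoint from an essential disk $D\subset H$.
Then $h(F)\leq1$.
\end{lemma}

\begin{proof}
We may assume that $a\subset F_1$. The curve $a$ is non-separating:
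otherwise it is parallel to $\partial F_1$, and $D$ can be isotoped to
compress $F_0$ or $F_1$. We may also take $D$ non-separating. For if $D$
cuts $H$ into two solid tori, we replace it with a meridian disk of the
one that does not contain $a$.

Now $H=(\Sigma\times I)\cup N\cup V_0$, where $N$ is the 2--handle given
by $D$ and $V_0$ is a solid torus. Let $A\subset\Int F_1$ be an annular
neighbourhood of $a$ missing $\N(D)$, with boundary $a'\cup a''$. Put
\[
R=\overline{\Sigma-A},\qquad X=(R\times I)\cup N,\qquad
V=V_0\cup(A\times I).
\]
Then $V$ is a solid torus and $H=X\cup_Y V$, where
$Y=\overline{\partial V-A}$. Since $F_1$ is $\pi_1$--injective, $a$ is
essential in the torus $\partial V$. Hence $Y$ is an annulus.

The annulus $Y'=a'\times I$ is a collar of one end of $Y$, and it misses
$N$. An isotopy that shrinks $Y$ onto $Y'$ extends to an ambient isotopy
of $V$. It also extends to an ambient isotopy of $X$ fixing $F_0$, because
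$Y\cap F_0=\emptyset$. So we may glue along $Y'$ instead of $Y$, and then
the 2--handle can be attached last:
\[
(H,F_0)\cong(X\cup_{Y'}V,\,F_0)=(W\cup N,\,F_0),
\qquad\text{where } W=(R\times I)\cup_{Y'}V .
\]

It remains to recognize $W$. The surface $\overline{F_1-A}$ is a pair of
pants with boundary $\partial F_1\cup a'\cup a''$. In it, take an arc
$\epsilon$ with both ends on $a''$ that separates $a'$ from
$\partial F_1$. This arc cuts $R$ into a regular neighbourhood $R_0$ of
$F_0$ and a collar $R_1$ of $a'$. Therefore the disk $\epsilon\times I$
cuts $W$ into $R_0\times I$ and $(R_1\times I)\cup_{Y'}V$. The second
piece is just $V$ with a collar added along $Y'$, so it is a solid torus.
Thus $W$ is $R_0\times I$ with one 1--handle attached. Both this handle
and $N$ miss $F_0$, and Remark~\ref{pairs} gives $h(F)\leq1$.
\end{proof}

\section{Genus one surfaces when the handle number is two}
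\label{sec:unique}

In this section we assume that $h(F)=2$. We show first that annuli in $H$
are $\partial$--parallel, and then that $k$ has no other genus one Seifert
surface.

\begin{lemma}\label{annuli}
Let $Q$ be an incompressible annulus properly embedded in $H$. If a
component of $\partial Q$ is isotopic in $\Sigma$ into $F_0$ or $F_1$,
then $Q$ is $\partial$--parallel.
\end{lemma}

\begin{proof}
Let $\Delta$ be a $\partial$--compressing disk for $Q$. The frontier of
$\N(Q\cup\Delta)$ consists of a parallel copy of $Q$ and a disk $D$. Since
$D$ misses $\partial Q$, Lemma~\ref{key} shows that $D$ is inessential.
The ball it cuts off cannot contain the incompressible annulus $Q$. Hence
$Q$ cuts off a region of $H$ that becomes a ball when cut along $\Delta$.
This region is a solid torus whose meridian disk $\Delta$ meets $Q$ in one
spanning arc, so it is a parallelism.
\end{proof}

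Note that $Q$ is parallel onto the \emph{only} annulus of $\Sigma$ bounded
by $\partial Q$, as $\Sigma$ is not a torus.

\begin{lemma}\label{disjoint}
If $G$ is a genus one Seifert surface for $k$ disjoint from $F$, then one
of the two regions into which $G$ divides $H$ is a product between $G$ and
$F_0$ or $F_1$.
\end{lemma}

\begin{proof}
Call the regions $H_0\supset F_0$ and $H_1\supset F_1$. Let $\Delta$ be a
$\partial$--compressing disk for $G$, say in $H_0$, with
$\partial\Delta=\alpha\cup\beta$ and $\alpha\subset G$. The arc $\beta$
lies in $\Sigma_0=H_0\cap\Sigma$, which is $F_0$ with a collar added. It
is essential there. Otherwise $\alpha$ would be homotopic in $H$, with its
ends fixed, into $\partial G$, contradicting the $\pi_1$--injectivity of
$G$.

An essential arc cuts a once-punctured torus into an annulus. So
$U=\overline{H_0-\N(\Delta)}$ is bounded by two annuli: the annulus $Q$
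obtained by $\partial$--compressing $G$, and
$Q'=\overline{\Sigma_0-\N(\beta)}$. The core of $Q$ is essential in $G$,
so $Q$ is incompressible. By Lemma~\ref{annuli}, $U$ is a parallelism
between $Q$ and $Q'$. The ball $\N(\Delta)$ is a parallelism between the
bands $\N(\alpha)\subset G$ and $\N(\beta)\subset\Sigma_0$. Gluing it back
to $U$ gives a parallelism between $G$ and $\Sigma_0$.
\end{proof}

The next lemma also follows from Lemma~\ref{disjoint} and \cite{ST}, but
Lemma~\ref{annuli} gives a direct proof.

\begin{lemma}\label{unique}
Every genus one Seifert surface $G$ for $k$ is isotopic to $F$.
\end{lemma}

\begin{proof}
Isotope $G$ to be transverse to $F$, with
$\partial G\cap\partial F=\emptyset$, and with as few circles of
intersection as possible. By Lemma~\ref{disjoint} it suffices to show that
there are none, so suppose there are some. By incompressibility and
irreducibility they are essential in both surfaces. They therefore cut $G$
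into pieces that are $\pi_1$--injective in $H$ and are not disks. Each
piece has a boundary circle in $F_0\cup F_1$.

There are at least two pieces. Otherwise some loop in $G$ would cross $F$
exactly once, whereas loops in $G$ have linking number zero with $k$.
Since $\chi(G)=-1$, some piece is an annulus.

By Lemma~\ref{annuli}, each annular piece $Q$ is parallel, through a solid
torus $U$, onto an annulus $Q'\subset\Sigma$. Choose $Q$ with $Q'$ minimal
under inclusion. No other piece lies in $U$: such a piece would have
cyclic fundamental group, so it would be an annulus, parallel onto a
smaller annulus inside $Q'$. In particular, the core $\partial G$ of $C$
does not lie in $\Int Q'$. Hence either $Q'$ lies in one $F_i$, or $Q'$ is
bounded by $\partial G$ and a circle in one $F_i$. In both cases $Q'$
misses the other copy of $F$, so $U$ embeds in $E(k)$.

Push $Q$ across $U$ and slightly past $F$. In the first case this removes
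two circles of intersection. In the second it slides $\partial G$ past
$\partial F$ and removes one circle. Both outcomes contradict minimality.
\end{proof}

\section{The circular width of a free genus one knot}\label{sec:main}

If $h(F)=1$, the width is as small as it can be. If $h(F)=2$, a thinner
decomposition would consist of genus one and genus two levels, and
Section~\ref{sec:unique} lets us discard levels until only one pair of
handles is left.

\begin{theorem}\label{main}
Let $k$ be a free genus one knot, and let $F$ be a free genus one Seifert
surface for $k$. Then $h(k)\leq h(F)\leq2$. If $k$ is not fibered, then
\[
cw(k)=(2h(F)+2),
\]
which is $(4)$ or $(6)$. In particular, $k$ is almost fibered.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{two}. Assume that $k$ is not fibered, so
that $h(F)$ is 1 or 2. Taking all the 1--handles of a minimal
decomposition based on $F$ before its 2--handles gives
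$cw(k)\leq(2h(F)+2)$. In any circular decomposition of $E(k)$,
\[
g(S_i)=g(T_{i-1})+\#B_i\geq2 .
\]
So $cw(k)\geq(4)$, which settles the case $h(F)=1$.

Let $h(F)=2$, and suppose that some decomposition has width less than
$(6)$. Choose one with $n$ as small as possible. Every $S_i$ has genus
two, so every $T_i$ has genus one and every $B_i$ is a single handle. By
Lemma~\ref{unique} we may isotope the decomposition so that it is based on
$F$. Then $n\geq h(F)=2$, and $T_1$ is a genus one Seifert surface
disjoint from $F$.

The surface $T_1$ divides $H$ into two regions, one containing
$B_1\cup P_1$ and the other containing the remaining handles. By
Lemma~\ref{disjoint}, one of these regions is a product. Absorb it into
$F\times I$ and discard its handles. The result is a decomposition of
width $(4,\dots,4)$ with $n-1$ entries or with one entry, contrary to the
choice of $n$. Hence $cw(k)=(6)$.
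\end{proof}

\begin{corollary}
If a non-fibered free genus one knot $k$ has two non-isotopic genus one
Seifert surfaces, then $h(k)=1$ and $cw(k)=(4)$. Both values are attained
by a decomposition based on any given free genus one Seifert surface $F$.
\end{corollary}

\begin{proof}
Lemmas~\ref{two} and~\ref{unique} give $h(F)\leq1$, and $h(k)>0$ because
$k$ is not fibered. Now apply Theorem~\ref{main}.
\end{proof}

\begin{remark}
In \cite{MG,EGR,EGMR} the level surfaces are capped off before their
complexity is computed. With that normalization, the two widths in
Theorem~\ref{main} read $(3)$ and $(5)$.
\end{remark}

\end{document}
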